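# A Complexity Dichotomy for First-Order Reducts of Algebraic Powers of $(\mathbb Q;<)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of the constraint satisfaction problem (CSP) for every first-order reduct of the $n$-fold algebraic power of $(\mathbb Q;<)$. The problem is in P if the model-complete core of the template has a pseudo-Siggers polymorphism, and it is NP-complete otherwise. Bodirsky, Jonsson, Martin, Mottet, and Semanišinová proved a dichotomy for first-order expansions and left the case of reducts open. Our result also answers their question about reducts of the generic combination of two linear orders. More generally, it confirms the infinite-domain tractability conjecture for the first-order reducts of every homogeneous structure consisting of finitely many linear orders.

**Key words.** constraint satisfaction, temporal reasoning, polymorphisms, homogeneous structures, Ramsey theory

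**MSC codes.** 68Q25, 08A70, 03C35, 06A05

## 1 Introduction

We first recall the context, then describe what is proved here, and close with a guide to the remaining sections.

### Background

For a structure $\mathfrak B$ with a finite relational signature, $\mathrm{CSP}(\mathfrak B)$ asks whether a given finite structure maps homomorphically to $\mathfrak B$. If $\mathfrak B$ is finite, this problem is in P or NP-complete [17, 25]. The *tractability conjecture* of Bodirsky and Pinsker [13] predicts the same, with an algebraic description of the border, for first-order reducts of finitely bounded homogeneous structures. Bodirsky and Kára [10] settled the reducts of $(\mathbb Q;<)$.

Bodirsky, Jonsson, Martin, Mottet, and Semanišinová [8] classified the first-order *expansions* of the algebraic power
$$(\mathbb Q;<)^{(n)}=(\mathbb Q^n;<_1,=_1,\dots,<_n,=_n).$$
Their proof needs all of the relations $<_i$ and $=_i$, which force polymorphisms to act coordinatewise and to preserve the orders. They ask for a classification of the first-order *reducts*. They also point out that this is open even for the generic combination $(\mathbb Q;<)*(\mathbb Q;<)$, known as the random permutation.

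Linman and Pinsker [20] determined the reducts of the random permutation up to first-order interdefinability. Bodirsky, Greiner, and Rydval [6] classified the CSPs in which each relation mentions only one of the two orders. Later work includes uniform algorithms for temporal CSPs [21], a dichotomy for reducts of Johnson graphs [5], and a classification of fixed-point definability for expansions of disjoint unions of copies of $(\mathbb Q;<)$ [7]. To our knowledge, both questions from [8] have remained open.

### Contributions

We prove the tractability conjecture for all first-order reducts of $(\mathbb Q;<)^{(n)}$, for every $n$ (Theorem 5.11). No relation is required to be present. The proof has three parts.

**Cores.** The model-complete core of such a reduct is again a reduct of a simple homogeneous structure, described by a finite object that we call a *frame*. These structures were introduced, in another language, by Braunfeld [15, 16]. Finding a core in the range of a canonical function follows Mottet and Pinsker [22]. Our lemma on supports and leaders is a variant of the domination lemma of Bojańczyk, Kiefer, and Lhote [14].

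**Polymorphisms.** From a pseudo-Siggers polymorphism we obtain a binary polymorphism that behaves like the minimum, up to ties, in every relevant order. We also obtain a Boolean operation that governs the ties. We never enumerate reducts.

**Algorithms.** We construct the orders from left to right and test each step by solving an instance of lower dimension. Choosing an initial block by a Boolean CSP, and contracting variables that must be equal, are ideas of Bodirsky and Kára [10, 11]. Domination in individual coordinates and the propagation of equalities are used in [8]. The new difficulty is that coordinates may be nested, so that a failure in an inner coordinate has to be converted into information about an outer one.

A remark on scope is needed. The concluding section of [8] counts finite-domain CSPs among the CSPs of reducts of $(\mathbb Q;<)^{(n)}$. By the product Ramsey theorem, however, such a reduct has a constant endomorphism as soon as it has one with finite range. Thus only trivial finite-domain CSPs occur, and our proof does not use [17, 25]. We do not treat the larger class of all structures interpretable in $(\mathbb Q;<)$.

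### Outline

Section 2 collects the results that we cite. Section 3 introduces frames, and Section 4 constructs the polymorphisms. Section 5 contains the algorithm and the classification. Applications follow in Section 6, and open problems in Section 7.

## 2 Constraint Satisfaction Problems

This section fixes terminology and states the external results used below. We refer to [4] for standard notions.

### 2.1 Basic Definitions

A *first-order reduct* of $\mathfrak A$ has the same domain as $\mathfrak A$, and its relations are first-order definable in $\mathfrak A$ without parameters. We write $\mathrm{Pol}(\mathfrak B)$ for the clone of polymorphisms of $\mathfrak B$.

An $\omega$-categorical structure is a *model-complete core* if every endomorphism agrees with an automorphism on each finite set. Equivalently, the effect of any endomorphism on any finite tuple can be undone by an endomorphism. Every $\omega$-categorical structure is homomorphically equivalent to a unique model-complete core, and the polymorphisms of this core preserve the orbits of its automorphism group [4].

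A polymorphism $s$ is *pseudo-Siggers* if there are endomorphisms $e_1,e_2$ with
$$e_1s(x,y,x,z,y,z)=e_2s(y,x,z,x,z,y).$$

### 2.2 Model Theory and Algebra

**Theorem 2.1** ([1, 2, 3]). *Let $\mathfrak B$ be a first-order reduct of a homogeneous structure with a finite relational signature. The model-complete core of $\mathfrak B$ has no pseudo-Siggers polymorphism if and only if $\mathrm{Pol}(\mathfrak B)$ has a uniformly continuous minor-preserving map to $\mathrm{Pol}(K_3)$. In that case some finite-signature reduct of $\mathfrak B$ has an NP-hard CSP.*

Let $G$ and $H$ be permutation groups on countable sets $X$ and $Y$. A map $f\colon X\to Y$ is *$(G,H)$-canonical* if it sends tuples in one $G$-orbit to tuples in one $H$-orbit.

**Theorem 2.2** ([12]). *If $G$ is extremely amenable and $H$ is oligomorphic, then the closure of $\{\beta f\alpha:\alpha\in G,\ \beta\in H\}$ under pointwise convergence contains a $(G,H)$-canonical map.*

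Passing to such a map is called *canonising* $f$. Automorphism groups of ordered homogeneous Ramsey structures are extremely amenable, and so are their open subgroups and finite products [4, 19].

A *word* is a sequence of distinct coordinates with signs. It compares two vectors by the first listed coordinate in which they differ, in the direction given by its sign.

**Lemma 2.3.** *Every total preorder on $\mathbb Q^k$ that is invariant under $\mathrm{Aut}(\mathbb Q;<)^k$ is given by a word.*

*Proof.* If two equivalent vectors differ in coordinate $j$, a small change of that coordinate keeps them equivalent. By invariance, $j$ is then irrelevant. On the remaining coordinates we have an invariant linear order. Fishburn and Graham [18] showed that every linear order on a large grid is lexicographic on a subgrid, and invariance extends this to the whole grid. ∎

**Theorem 2.4.**

1. ([9]) *An operation on a countably infinite set that preserves $\neq$ and depends on at least two arguments generates locally, together with all permutations, a binary injection.*
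2. ([23]) *A Boolean clone with an operation depending on at least two arguments contains $\wedge$, $\vee$, the majority operation, or the minority operation.*
3. ([24]) *Boolean CSPs preserved by one of these four operations are in P.*

## 3 Frames

We now describe a class of structures that contains $(\mathbb Q;<)^{(n)}$ and whose reducts are closed under taking model-complete cores.

### 3.1 Basic Properties

**Definition 3.1.** A *frame* consists of a finite set of *coordinates*, a partition of this set into *sorts*, and a partial order $\preceq$ on the sorts. In addition, every coordinate $r$ has a *base* $b(r)$, which is a down-set of sorts strictly below the sort of $r$.

We write ${\downarrow}\sigma=\{\rho:\rho\preceq\sigma\}$ and $\sigma^-={\downarrow}\sigma\setminus\{\sigma\}$.

A *complex* is a set of *cells*, each of which has a sort. A cell $c$ of sort $\sigma$ has a *face* $c_\rho$ of sort $\rho$ for every $\rho\preceq\sigma$, where $c_\sigma=c$ and $(c_\rho)_{\rho'}=c_{\rho'}$. For $r\in\sigma$, two $\sigma$-cells are *$r$-comparable* if they have the same faces in $b(r)$. The classes of this equivalence relation are the *$r$-lines*. An *ordered complex* carries a linear order $<_r$ on every $r$-line. We use signed coordinates, with $<_{-r}$ the reverse of $<_r$.

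The finite ordered complexes form a Fraïssé class. Let $\mathfrak S$ be its limit, let $G=\mathrm{Aut}(\mathfrak S)$, and let $G_S$ be the pointwise stabiliser of a finite subcomplex $S$. A *type (over $S$)* is an orbit of $G$ (of $G_S$). Every countable ordered complex extending $S$ embeds into $\mathfrak S$ over $S$. In particular, we can always add *fresh* cells, distinct from all cells considered so far, with any compatible faces and in any positions on their lines.

A *point* is a family $x=(x_\sigma)_\sigma$ of cells, one of each sort, that is closed under faces. The *frame structure* $\mathfrak A$ is the set $A$ of points with the relations $=_\sigma$ and $<_r$. It is homogeneous and finitely bounded, and its automorphism group is $G$.

The *agreement set* of a pair is $N(x,y)=\{\sigma:x=_\sigma y\}$, and we write $x=_Ny$ if it contains $N$. The type of a pair consists of a down-set $N(x,y)$ and of independent signs for the coordinates in which $x$ and $y$ are comparable and distinct.

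**Example 3.2.** An antichain of $n$ one-element sorts gives $(\mathbb Q;<)^{(n)}$. One sort with $n$ coordinates gives the generic combination of $n$ linear orders. Two sorts $\{1\}\prec\{2\}$ with $b(2)=\{\{1\}\}$ give the lexicographic product of $(\mathbb Q;<)$ with itself.

For each coordinate $r$, compare points lexicographically by the coordinates in $b(r)$, listed compatibly with $\preceq$, and then by $r$. This gives a total preorder $\le_r^*$ extending $<_r$. Using these preorders we regard $A$ as a subset of $\mathbb Q^n$, where $n$ is the number of coordinates.

Conversely, take the $\sigma$-cell of $\epsilon\in\mathbb Q^n$ to be its restriction to the coordinates in ${\downarrow}\sigma$. Order $r$-lines by $\epsilon_r$, breaking ties lexicographically. This defines a map
$$\pi\colon\mathbb Q^n\to A$$
that is $(\mathrm{Aut}(\mathbb Q;<)^n,G)$-canonical and restricts to an embedding on $A$. Pulling colourings back along $\pi$ shows that $\mathfrak A$ is Ramsey. Hence Theorem 2.2 applies to the groups $G_S$ and to their powers.

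### 3.2 Supports and Leaders

We call $f\colon A^m\to A$ *canonical over $S$* if the type of $(f(\bar x),f(\bar y))$ depends only on the type of the whole tuple $(\bar x,\bar y)$ over $S$. This is often called diagonal canonicity. We omit $S$ if it is empty.

**Lemma 3.3.** *Let $f$ be canonical over $S$, let $\bar x\in A^m$, and let $T$ consist of $S$ and the cells of $\bar x$.*

1. *For every sort $\sigma$ there is a subcomplex $S\subseteq D_\sigma(\bar x)\subseteq T$, the* support, *such that $\alpha\in G_S$ satisfies $f(\alpha\bar x)=_\sigma f(\bar x)$ if and only if $\alpha$ fixes $D_\sigma(\bar x)$. Moreover, $f(\bar x)=_\sigma f(\bar y)$ implies $D_\sigma(\bar x)=D_\sigma(\bar y)$.*
2. *Let $r\in\sigma$. Let $S\subseteq S'\subseteq T$ be a subcomplex that contains $D_\rho(\bar x)$ for all $\rho\in b(r)$ but does not contain $D_\sigma(\bar x)$. Then there are a cell $c\in D_\sigma(\bar x)\setminus S'$ and a signed coordinate $j$ of its sort, with the $b(j)$-faces of $c$ in $S'$, such that $c<_j\alpha c$ implies $f(\bar x)<_rf(\alpha\bar x)$ for all $\alpha\in G_{S'}$.*

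*Proof.* For $r\in\sigma$, the preorder $\le^*_r$ induces via $f$ an invariant total preorder on the embeddings of $T$ that fix $S$. Call two such embeddings $\alpha,\beta$ *close* if, for all distinct $c,d\in T$, the cells $\alpha c$ and $\beta d$ are distinct and are ordered like $c,d$ whenever they are comparable.

Consider the frame whose sorts are the cells of $T\setminus S$, ordered by the face relation. Its coordinates are the pairs $(c,j)$ with $j$ in the sort of $c$, and the base of $(c,j)$ consists of the $b(j)$-faces of $c$ outside $S$. Replace each cell of $T\setminus S$ by an infinitesimal copy of the corresponding sort. This represents the points of the new frame structure by pairwise close embeddings, and every type of a close pair occurs. Pull our preorder back along the map $\pi$ of this frame. By Lemma 2.3, it is given by a word.

If $(c,j)$ occurs in the word, then so does every coordinate of every face of $c$. Indeed, take two vectors that differ only in such a coordinate. Their images under $\pi$ differ at $(c,j)$, and a second application of $\pi$ preserves their type, so the vectors are inequivalent. Hence the cells occurring in the word form, together with $S$, a subcomplex $D$. Close embeddings are equivalent exactly if they agree on $D$.

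The first letter $(c,j)$ has an empty base. Otherwise its sign would not affect the type of the images of two vectors that differ everywhere. Thus the first letter decides the comparison of any close embeddings that differ at $c$.

Now let $\alpha,\beta$ be arbitrary embeddings that agree on a subcomplex $E\supseteq S$. Represent all positions by rationals and interpolate linearly from $\alpha$ to $\beta$ in small steps, using fresh cells outside $E$ at the intermediate steps. Consecutive embeddings are close and agree on $E$. If $\alpha c<_j\beta c$, then $c$ increases at every step. So agreement on $D$ implies equivalence, and the first letter decides the comparison in general. Applied over $S'$, this gives item 2.

Put $D_\sigma(\bar x)=D$. Suppose that $f(\bar x)=_\sigma f(\bar y)$ and $c\in D_\sigma(\bar x)\setminus D_\sigma(\bar y)$. Moving $\bar y$ over its support, we may assume that $c$ is not a cell of $\bar y$. Some $\alpha\in G_S$ then fixes $\bar y$, moves $c$, and is close to the identity on $T$. We get $f(\alpha\bar x)=_\sigma f(\bar y)=_\sigma f(\bar x)$, a contradiction. Thus the supports coincide. The remaining direction of item 1 follows, since finite ordered complexes are rigid. ∎

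A *symmetry* $\gamma$ of a frame is an automorphism of the poset of sorts, together with a compatible signed permutation of the coordinates such that $b(\gamma r)=\gamma b(r)$. A map $e$ *behaves as* $\gamma$ if $N(ex,ey)=\gamma N(x,y)$ and $x<_ry$ implies $ex<_{\gamma r}ey$.

**Lemma 3.4.** *A canonical map $e\colon A\to A$ that permutes the types of pairs behaves as a symmetry.*

*Proof.* By Lemma 3.3(1), $N(ex,ey)$ is a monotone function of $N(x,y)$. This function permutes the finite lattice of down-sets, so it is induced by an automorphism $\gamma$ of the poset.

For $r\in\sigma$, apply Lemma 3.3(2) with $S'$ the cells of the sorts in $\gamma^{-1}b(r)$. We get a signed coordinate $j(r)$ whose sort is at most $\gamma^{-1}\sigma$, with $b(j(r))\subseteq\gamma^{-1}b(r)$. Assume inductively that the lemma holds for the sorts of smaller height than $\sigma$.

If $j(r)$ had smaller height, it would equal $j(r_0)$ for some signed $r_0\ne\pm r$. Then $r$ and $r_0$ would have the same sign on all image pairs with agreement set $b(r)$, contradicting surjectivity. So $j(r)$ has sort $\gamma^{-1}\sigma$. The same argument with agreement set $\sigma^-$ shows that $j$ is injective on $\sigma$, even if signs are ignored. Thus $j$ permutes the coordinates of the current height. Going around its cycles turns the inclusions of bases into equalities. ∎

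### 3.3 Minimal Reducts

A first-order reduct of a frame structure is *minimal* if each of its canonical endomorphisms permutes the types of pairs. The symmetries arising from these endomorphisms then form a finite group $\Gamma$.

**Proposition 3.5.** *Every first-order reduct of a frame structure is homomorphically equivalent to a minimal first-order reduct of a frame structure.*

*Proof.* Pulling the relations back along $\pi$ gives a homomorphically equivalent reduct $\mathfrak B$ of some $(\mathbb Q;<)^{(n)}$. Choose such a reduct with $n\ge0$ least. Its canonical endomorphisms act on the sign vectors $\{-,0,+\}^n$. Choose one, $g$, with a smallest image $T$. After passing to a power, $g$ acts idempotently, so $T$ is its set of fixed points. By Lemma 2.3, the $j$-th component of $g$ is given by a word $w_j$.

Suppose that deleting $j$ from $w_j$ does not change the values of $w_j$ on $T$. Then the $j$-th preorder on the range of $g$ is a word in the other preorders. Defining coordinate $j$ by this word gives an equivalent reduct on $\mathbb Q^{n-1}$, which is impossible. Hence $w_j=u_j\,(+j)\,v_j$, and some $\xi\in T$ satisfies $u_j(\xi)=0\ne\xi_j$.

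Let $\preceq$ be the preorder generated by $i\preceq j$ for $i$ occurring in $w_j$, and take its classes as sorts. Let $b(j)$ be the down-set generated by the letters of $u_j$. A vector $\xi$ is fixed by $g$ exactly if

- its zeros form a down-set, and
- $\xi_j=u_j(\xi)$ whenever $u_j(\xi)\neq0$.

In particular, $b(j)$ does not contain the sort of $j$, so we have a frame. The first condition defines cells. The second determines the $j$-th preorder from $<_j$ and the lower preorders. Therefore the frame structure $\mathfrak A$ can be realised in $\mathbb Q^n$ with $T$ as its set of pair types, and $g(\mathbb Q^n)$ embeds into it.

The restriction of $\mathfrak B$ to $A$ is homomorphically equivalent to $\mathfrak B$. It is minimal, since otherwise composition with $g$ would give an image smaller than $T$. ∎

**Lemma 3.6.** *Let $\mathfrak C$ be minimal.*

1. *For every finite $F_0\subseteq A$ there is a finite $F\subseteq A$ such that every endomorphism behaves as an element of $\Gamma$ on some copy of $F_0$ in $F$. Consequently, $F$ can be chosen so that all of its endomorphic images contain a copy of $F_0$.*
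2. *$\mathfrak C$ is a model-complete core.*
3. *Let $\mu$ assign natural numbers to the types of pairs. Every type of a pair is realised in a finite set $F$ such that no endomorphism decreases $\sum_{x,y\in F}\mu(x,y)$.*

*Proof.* If the first statement failed, compactness would give one endomorphism that behaves as no element of $\Gamma$ on any copy of $F_0$. This contradicts Theorem 2.2. For the consequence, enlarge $F_0$ to contain a copy of $\gamma^{-1}F_0$ for every $\gamma\in\Gamma$.

Since $F$ has only finitely many endomorphic images up to type, one of them can be recovered from each of its own images. It contains a copy of $F_0$, which proves item 2. For item 3, take an image of $F$ that minimises the sum. ∎

For a finite ordered complex $T$, consider the complex of pairs $(c,a)\in T\times\mathfrak S$ of cells of equal sort. Order its lines lexicographically and embed it into $\mathfrak S$. We write $c*a$ for the image of $(c,a)$, and use the same notation for points. If $T$ consists of the cells of $\bar x$, then $\bar x*u=(x^1*u,\dots,x^m*u)$ has the type of $\bar x$, and every map $u\mapsto x^i*u$ is an embedding.

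**Lemma 3.7.** *Let $f$ be a canonical polymorphism of a minimal reduct, and let $\gamma=\gamma_{\bar x}\in\Gamma$ be the behaviour of $u\mapsto f(\bar x*u)$.*

1. *The sorts occurring in $D^\sigma(\bar x):=D_{\gamma\sigma}(\bar x)$ are exactly those in ${\downarrow}\sigma$.*
2. *For every $r\in\sigma$ there is a $\sigma$-cell $c\in D^\sigma(\bar x)$, the* $r$-leader, *such that $c<_r\alpha c$ implies $f(\bar x)<_{\gamma r}f(\alpha\bar x)$ whenever $\alpha\in G$ fixes the $b(r)$-cells of $\bar x$.*

*Proof.* The values at $\bar x*u$ and $\bar x*v$ agree in $\gamma\sigma$ exactly if $\sigma\in N(u,v)$. They also agree exactly if $N(u,v)$ contains all sorts of the support. This proves item 1. Next apply Lemma 3.3(2) to $\gamma r$, with $S'$ the $b(r)$-cells of $\bar x$. On pairs with $N(u,v)=b(r)$, the resulting coordinate $j$ always has the sign of $r$. Hence $j=r$. ∎

## 4 Polymorphisms

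In this section and in Sections 5.1–5.5, $\mathfrak C$ is a minimal reduct of a frame structure that has a pseudo-Siggers polymorphism $s$. We put $H=\mathrm{Aut}(\mathfrak C)$. We show that polymorphisms respect equalities (Section 4.1), construct a minimum-like operation (Section 4.2), and analyse ties (Section 4.3).

A canonical polymorphism $f$ is *normalised* if $x\mapsto f(x,\dots,x)$ preserves types. This can be achieved by composing $f$ with a power of that map. Canonise and normalise the pair $(e_1s,e_2s)$. We obtain canonical polymorphisms $\mathsf s_1,\mathsf s_2$ with the following properties.

- **(S1)** $\mathsf s_1(x,y,x,z,y,z)=\mathsf s_2(y,x,z,x,z,y)$.
- **(S2)** Applied to the same finite list of arguments, $\mathsf s_1$ and $\mathsf s_2$ produce tuples in the same $H$-orbit.

### 4.1 Equalities

**Lemma 4.1.** *Let $I$ be a down-set of sorts, each of which is fixed by $\Gamma$. Let $S$ be a finite subcomplex with sorts in $I$, and let $e$ be an endomorphism that is canonical over $S$. For every $G_S$-orbit $O\subseteq A$ there is $\gamma\in\Gamma$ with $N(ey,ez)=\gamma N(y,z)$ for all $y,z\in O$. Moreover, $e$ preserves $=_\sigma$ for all $\sigma\in I$.*

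*Proof.* Let $S_x$ be the set of cells of $x$ that lie in $S$, and put $A_x=\{y:S_y\subseteq S_x\}$.

**Claim.** *Let $\sigma\in I$. If the first assertion holds for the orbits of all $y\in A_x$ with $y_\sigma\notin S$, then $e$ preserves both $=_\sigma$ and $\ne_\sigma$ on $A_x$.*

If $y,z\in A_x$ and $y\ne_\sigma z$, we may assume $y_\sigma\notin S$. By hypothesis, $y_\sigma$ lies in the support $D_\sigma(y)$. It does not lie in $D_\sigma(z)$, so $ey\ne_\sigma ez$. Any finite set with a marked pair can be moved into $A_x$ so that the marked pair goes to a prescribed pair of the same type. Thus Lemma 3.6(3), with $\mu$ the indicator of $=_\sigma$, shows that $e$ also preserves $=_\sigma$ on $A_x$. ⋄

We prove the first assertion for the orbit $O$ of $x$ by induction on $|S_x|$. Let $N$ be the set of sorts of $S_x$. By the claim, $e$ preserves $=_N$ and its complement on $A_x$. By Lemma 3.3(1), it acts on the agreement sets within $O$ by some map $\phi$.

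Let $F$ be finite and choose one of its $=_N$-classes. Identify the $N$-cells of this class with those of $x$, and make all other cells of $F$ fresh and infinitesimally near the corresponding cells of $x$. Then $F\subseteq A_x$ and the chosen class lies in $O$. Every other class lies in a single orbit covered by the induction hypothesis. Apply $e$, and repeat this for each class in turn.

The resulting endomorphism acts on the agreement sets within each class as some $\gamma'\phi\gamma''$ with $\gamma',\gamma''\in\Gamma$. Choose $F$ by Lemma 3.6(1), for a set $F_0$ that lies in one $=_N$-class and realises all agreement sets containing $N$. Then $\gamma'\phi\gamma''$, and hence $\phi$, is induced by an element of $\Gamma$.

Finally, let $x=_\sigma y$ with $\sigma\in I$. Choose $z=_\sigma x$ with all cells outside ${\downarrow}\sigma$ fresh. Then $z\in A_x\cap A_y$, and the claim gives $ex=_\sigma ez=_\sigma ey$. ∎

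**Lemma 4.2.** *$\Gamma$ fixes every sort.*

*Proof.* Let $f$ be an $m$-ary canonical polymorphism.

**Claim 1.** *If $x^i=_\rho y^i$ for all $i$, then $D^\rho(\bar x)=D^\rho(\bar y)$.*

By inserting a third tuple, we may assume that all pairs $(x^i,y^i)$ have one type, with agreement set ${\downarrow}\rho$, and that the other cells of $\bar y$ are fresh. Let $F$ be a finite set containing a pair $(x,y)$ of this type. Choose $\alpha_i\in G$ that sends $(x,y)$ to $(x^i,y^i)$ and all other cells of $F$ to fresh cells. Put $e=f(\alpha_1,\dots,\alpha_m)$.

Let $u,v\in F$. If $eu$ and $ev$ agree in the sort $\gamma_{\bar\alpha u}\tau$, then $D^\tau(\bar\alpha u)$ consists of cells of $\bar\alpha v$, so $u=_\tau v$. Hence $|N(eu,ev)|\le|N(u,v)|$. By Lemma 3.6(3), equality holds for $(x,y)$. Thus $f(\bar x)$ and $f(\bar y)$ agree in $\gamma_{\bar x}\rho$, and the supports coincide. ⋄

Suppose that $\sigma$ is a minimal sort moved by $\Gamma$, say $\delta\sigma=\sigma'\ne\sigma$. Then $I:=\sigma^-=\sigma'^-$. Fix an $=_I$-class $X$, and realise $\delta$ by an endomorphism that maps $X$ into $X$. For $\bar x\in X^m$ and $\rho\in\{\sigma,\sigma'\}$, let $d_\rho=\{i:x^i_\rho\in D^\rho(\bar x)\}$. This set is nonempty.

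**Claim 2.** *Suppose the positions are partitioned into $P$ and $Q$ so that the two groups of points share no cell outside $I$. Then $d_\sigma\cup d_{\sigma'}$ lies in $P$ or in $Q$.*

Let $e(u)$ be the value of $f$ with $x^i*u$ at the positions in $P$ and $x^i*\delta u$ at those in $Q$. For $u,v\in X$, the points $eu$ and $ev$ agree in $\gamma_{\bar x}\rho$ exactly if
$$(d_\rho\cap P=\emptyset\text{ or }u=_\rho v)\quad\text{and}\quad(d_\rho\cap Q=\emptyset\text{ or }u=_{\delta^{-1}\rho}v).$$
This description survives canonising $e$ over the cells that define $X$. By Lemma 4.1, it must express agreement in a single sort, and different $\rho$ must give different sorts. So each $d_\rho$ lies in $P$ or in $Q$, and we cannot have both $d_\sigma\subseteq P$ and $d_{\sigma'}\subseteq Q$. Exchanging $P$ and $Q$ completes the argument. ⋄

Let $\bar z\in X^m$ have no repeated cells outside $I$. By Claim 2, $d_\sigma=d_{\sigma'}=\{i\}$ at $\bar z$ for some $i=i(f)$. Given $\bar x\in X^m$, form a tuple with the $\sigma$-cells of $\bar x$, the $\sigma'$-cells of $\bar z$, and otherwise fresh cells outside $I$. The two claims show that $x^i_\sigma$ is the only $\sigma$-cell in $D^\sigma(\bar x)$. By (S1), the positions $i_1=i(\mathsf s_1)$ and $i_2=i(\mathsf s_2)$ therefore differ.

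Let $\kappa(u)$ be obtained from $u\in A\subseteq\mathbb Q^n$ by setting the coordinates in $\sigma$ to zero and applying $\pi$. Let $h_k(u)$ be the value of $\mathsf s_k$ with $z^{i_2}*\kappa u$ at position $i_2$ and $z^i*\pi u$ at every other position $i$. This tuple has the type of $\bar z$.

The cell $z^{i_2}_\sigma$ is not in $D^\sigma(\bar z)$ for $\mathsf s_1$. By Lemma 3.7, $h_1$ therefore behaves as $\gamma_{\bar z}$ and is an endomorphism. By (S2), so is $h_2$. But $h_2$ increases the size of the agreement set of every pair with $N(u,v)=I$. This contradicts Lemma 3.6(1). ∎

**Corollary 4.3.** *All polymorphisms of $\mathfrak C$ preserve all relations $=_\sigma$.*

*Proof.* For an endomorphism, canonise over the cells of the given pair and apply Lemma 4.1 with $I$ the set of all sorts. For a polymorphism $f$ and tuples $\bar x=_\sigma\bar y$, choose $\bar z=_\sigma\bar x$ such that all pairs $(x^i,z^i)$ and $(y^i,z^i)$ have one type. Then $(f(\bar x),f(\bar z))$ and $(f(\bar y),f(\bar z))$ are endomorphic images of a pair of that type. ∎

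### 4.2 Orders

By Corollary 4.3, polymorphisms act on cells. Accordingly, we speak of $\gamma_{\bar c}r$ and of the $r$-leader of a tuple $\bar c$ of cells. For two orderings $F,F'$ of one finite complex, write $F\sim F'$ if their copies in $\mathfrak S$ lie in the same $H$-orbit.

A coordinate $r$ is *free* if $F\sim F'$ whenever $F$ and $F'$ differ only in $<_r$. The type of a pair $c<_rd$ is *critical* if it occurs as an $r$-adjacent pair in some finite $F$ such that transposing the pair in $<_r$ gives $F'\not\sim F$. Then the type of $(d,c)$ in $F'$ is critical too.

**Lemma 4.4.** *If $r\in\sigma$ is free, then $\sigma=\{r\}$ and $b(r)=\sigma^-$. Otherwise, $b(r)$ is the intersection of the agreement sets of the critical types for $r$.*

*Proof.* Let $N$ be the intersection of $\sigma^-$ with these agreement sets. Reorder every $r$-line, first lexicographically by the coordinates in $N$ and then by $<_r$. On a finite complex this takes only non-critical adjacent transpositions, so it defines a canonical endomorphism. If $N\neq b(r)$, this endomorphism forgets the $r$-sign of pairs with agreement set $b(r)$, contrary to minimality. If $r$ is free and $r'\in\sigma\setminus\{r\}$, then replacing $<_r$ by the restriction of $<_{r'}$ also contradicts minimality. ∎

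**Lemma 4.5.** *Let $f$ be a canonical polymorphism and let $r\in\sigma$ be non-free. Let $\bar c,\bar d$ be tuples of $\sigma$-cells such that $c^i$ and $d^i$ are $r$-comparable for all $i$.*

1. *We have $\gamma_{\bar c}r=\gamma_{\bar d}r=:r'$. If $c^i<_rd^i$ for all $i$, then $f(\bar c)<_{r'}f(\bar d)$.*
2. *Suppose the sets $\{c^i,d^i\}$ lie in pairwise disjoint open intervals of $r$-lines. Then $\bar c$ and $\bar d$ have their $r$-leader at the same position $i$, and $c^i<_rd^i$ implies $f(\bar c)<_{r'}f(\bar d)$.*

*Proof.* Suppose first that all pairs $(c^i,d^i)$ have one critical type, witnessed by $c,d\in F$ and $F'$, and that no $c^i$ equals any $d^k$. Choose embeddings $\beta_i$ of $F$ with $\beta_ic=c^i$ and $\beta_id=d^i$, sending all cells other than faces of $c,d$ to fresh cells. Place the remaining cells of the $r$-line of $c$ below or above all the $c^k$ and $d^k$.

We now replace every cell that has some $c^k$ as a face by a fresh copy. In $<_r$, the copies of the $c^k$ keep their mutual order and go directly above all the $c^k,d^k$ on their line. In every order $j\ne r$ with $\sigma\notin b(j)$, each copy is adjacent to its original. We consider two versions, one with all copies above their originals and one with all copies below. In the remaining orders the copies are ordered like the originals. Both versions turn the $\beta_i$ into embeddings $\beta'_i$ of $F'$, and they give the same joint type.

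Put $e=f(\beta_1,\dots,\beta_m)$ and $e'=f(\beta_1',\dots,\beta_m')$. Since $F\not\sim F'$, these maps order some pair $u,v$ differently, say in the coordinate $\gamma_{\bar\beta u}j$. By canonicity, we may assume that $u$ has the face $c$ and $v$ has the face $d$, so $\sigma\notin b(j)$. In both versions, $e(v)=e'(v)$ lies strictly between $e(u)$ and $e'(u)$.

If $j\ne r$, the $j$-leader of $\bar\beta u$ moves in opposite directions in the two versions, which is impossible. Hence $j=r$, $u=c$, and $v=d$. The leader moves up, so $f(\bar c)<_{\gamma_{\bar c}r}f(\bar d)$, and this is the only order in which $e$ and $e'$ differ. Moving $\bar d$ down instead gives the same joint type. Therefore $\gamma_{\bar d}r=\gamma_{\bar c}r$.

Next let $\bar c<_r\bar d$ be arbitrary. The composition of $=_N$ and $=_{N'}$ is $=_{N\cap N'}$. By Lemma 4.4, there is thus an increasing chain from $\bar c$ to $\bar d$ in which consecutive tuples agree on the agreement set of a critical type. Between two consecutive tuples insert a fresh one that lies, in each order other than $r$, on the same suitable side of both. Every step is now of the kind already treated. Since any two tuples as in the statement have a common upper bound, item 1 follows.

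For item 2, let $c^i$ be the leader of $\bar c$. If $c^i<_rd^i$, move $\bar c$ inside the intervals so that $c^i$ increases and the whole tuple lies below $\bar d$. Item 1 gives $f(\bar c)<_{r'}f(\bar d)$. If $\bar d$ had its leader at $k\ne i$, we could arrange $c^i<_rd^i$ and $d^k<_rc^k$ and obtain both strict inequalities. ∎

**Lemma 4.6.** *After reversing some of the orders, $\mathfrak C$ has a normalised binary polymorphism $\mathsf m$ such that, for every non-free $r$ and all cells $x,y,x',y'$ on one $r$-line,*
$$\min(x,y)<_r\min(x',y')\ \Longrightarrow\ \mathsf m(x,y)<_r\mathsf m(x',y').\tag{1}$$

*Proof.* Fix a non-free $r\in\sigma$ and a normalised polymorphism $f$. Let the entries of $\bar c$ and a further cell $z$ lie on one $r$-line. By Lemma 4.5, $\gamma_{\bar c}r=r$.

If the leader of $\bar c$ is below $z$, we can increase it while moving the whole tuple below $z$. Hence $f(\bar c)<_rf(z,\dots,z)$. The dual statement holds if the leader is above $z$. Moreover, if $d^i<_rz$ implies $c^i<_rz$ for all $i$, then $\bar c$ can be moved below $\bar d$ while $z$ stays fixed. So there is a monotone Boolean function $\lambda_f$ with
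$$f(\bar c)<_rf(z,\dots,z)\iff\lambda_f([c^1<_rz],\dots,[c^m<_rz])=1.$$

Suppose that $\lambda_{\mathsf s_1}$ and $\lambda_{\mathsf s_2}$ are projections, onto $i_1$ and $i_2$. By (S1), $i_1\ne i_2$. Let $\bar z$ consist of six points that share exactly their cells in $\sigma^-$. Let $F,F'$ differ only in $<_r$, and embed them so that they agree on $\sigma^-$. Substitute $z^{i_1}*F'$ at position $i_1$ and $z^i*F$ elsewhere. By Lemma 3.7, $\mathsf s_1$ yields an image of $F'$ under an element of $\Gamma$, and $\mathsf s_2$ yields such an image of $F$. By (S2), $F\sim F'$. So $r$ is free, a contradiction.

Thus one of the two Boolean functions gives $\wedge$ or $\vee$ when all but two of its arguments are fixed. Take three embeddings that agree on $\sigma^-$ and map each $r$-line into three consecutive intervals. Put the middle copies of $x$ and $y$ at the two positions, and the lower or upper copy of $x$ at the others. We get a binary polymorphism satisfying (1), or its dual, for $r$. Canonising and normalising preserve this property.

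Finally, define $(f\star g)(x,y)=f(g(x,y),g(y,x))$. Then $\lambda_{f\star g}=\lambda_f\star\lambda_g$ is symmetric whenever $\lambda_f$ or $\lambda_g$ is. Combining our operations in this way gives $\wedge$ or $\vee$ in every non-free coordinate. Reverse the coordinates where it gives $\wedge$. ∎

**Lemma 4.7.** *Every canonical polymorphism preserves $<_r$ for all non-free $r$.*

*Proof.* By Lemma 4.5, it suffices to show that $\Gamma$ fixes all non-free signed coordinates. Suppose $\gamma r\ne r$, where the sort $\sigma$ of $r$ is minimal with this property. After adjusting free orders, $\gamma$ is trivial on $\sigma^-$.

Take two copies of an ordered complex, transform the second by $\gamma$, and glue them along the cells of the sorts in $\sigma^-$. Write $u'$ for the second copy of $u$. Every interleaving of the copies on their common lines gives an endomorphic image under $u\mapsto\mathsf m(u,u')$. Unless stated otherwise, we put the first copy below the second.

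If $\gamma r=\pm r'$ with $r'\ne r$, use $\mathfrak S$ itself and put the second copy below the first in $<_{r'}$. By (1), on pairs with agreement set $\sigma^-$ both the $r$-sign and the $r'$-sign of the image are determined by the original $r$-sign. This contradicts minimality.

Now let $\gamma r=-r$. Take $c<_rd$, $F$, and $F'$ witnessing a critical type. Let $F_0$ agree with $F$ on $\sigma^-$ and in $<_r$, except that $d$ is moved to the top of its line. Its other orders will be chosen below. In the second copy, $d'$ is the least cell of its line. Place it either directly above or directly below $c$. By (1), the two images have the $r$-orders of $F$ and $F'$, respectively. Both agree with $F$ on $\sigma^-$.

Let $j\ne r$ be non-free and outside $\sigma^-$. By Lemma 4.5(2), the order $\gamma_{(u,u')}j$ of the image is, on each line, the $j$-order of one of the two copies. Which order and which copy depends only on the type of $(u,u')$. This type is the same for both placements and does not depend on the orders of $F_0$ that remain to be chosen. Hence the two images agree in all non-free orders other than $r$, and each of these orders is, line by line, one of the orders of $F_0$ or its reverse.

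It remains to see that $F_0$ can be chosen to produce the orders of $F$. Fix the proper faces of a cell $u$ of sort $\tau\notin\sigma^-$. Each order of $\tau$ in the image, other than $r$, is copied from an order of $F_0$ with the same base, again other than $r$. We claim that this assignment is injective. Otherwise there is an endomorphism, defined by the same interleaving, that correlates two signs of $\tau$ on a prescribed $=_{\tau^-}$-class and copies orders of $\tau$, up to sign, on every other class. (If $\tau=\sigma$, omit the special placement of $d'$.) Apply it successively to all classes of a finite set. Each class of the resulting image omits a type with agreement set $\tau^-$, contrary to Lemma 3.6(1).

By Lemma 4.5, the assignment is constant along each line. We can therefore choose the remaining orders of $F_0$ so that the two images are $F$ and $F'$ up to free orders. This gives $F\sim F_0\sim F'$, a contradiction. ∎

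Let $c\lhd_rd$ mean $c<_rd$ if $r$ is non-free. If $r$ is free, let it mean that $c,d$ are distinct and $r$-comparable. In the free case this relation is an $H$-orbit, so all polymorphisms preserve it.

Let $\mathscr P$ be the clone of polymorphisms that preserve all $\lhd_r$. It contains $\mathsf s_1$, $\mathsf s_2$, and $\mathsf m$. It also contains the automorphism group $G^+$ of the complex $\mathfrak S$ with its free orders forgotten.

### 4.3 Injective and Boolean Operations

Let $I$ be a down-set and $\tau\notin I$. An *$I$-fibre* is the set of all $\tau$-cells with prescribed faces in $I$. Let $L(I)$ be the set of sorts $\tau\notin I$ such that some binary operation in $\mathscr P$ is injective on $X^2$ for some, equivalently every, $I$-fibre $X$ of sort $\tau$. If $I\subseteq J$, then $L(I)\setminus J\subseteq L(J)$.

**Lemma 4.8.** *Let $\sigma\notin L(\sigma^-)$. Then $\sigma$ consists of one non-free coordinate. Identify a $\sigma^-$-fibre with $\mathbb Q$. There are $\chi\in\{\wedge,\vee,\mathrm{minority}\}$ and $g\in\mathscr P$, preserving this fibre and $[0,\infty)$, such that for all $x^1,\dots,x^m\geq0$,*
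$$g(\bar x)=0\iff\chi([x^1=0],\dots,[x^m=0])=1.\tag{2}$$

*Proof.* Let $X$ be the fibre. If $\sigma$ has two coordinates, take points $x,y$ with agreement set $\sigma^-$ that these coordinates order oppositely. By (1), $\mathsf m(x*u,y*v)$ is injective on $X^2$, a contradiction.

By (S2), $\mathsf s_1$ and $\mathsf s_2$ have the same kernel on $X^6$. By (S1), they therefore depend on at least two arguments there. If the coordinate of $\sigma$ were free, Theorem 2.4(1) and compactness would give $\sigma\in L(\sigma^-)$.

Whether $\bar x\ge0$ has leader $0$ for $\mathsf s_k$ depends only on the positions of its zeros. We claim that in this case $\mathsf s_k(\bar x)$ also depends only on these positions. Otherwise there are tuples $\bar x,\bar y$ with different values that differ only at one position $i$, where $0<x^i<y^i$.

Let $Q\subseteq\mathbb Q$ be finite, and let $u_0,v_0,v_1\in Q$ with $v_0<v_1$. For each $a$, choose $\alpha_a\in G$ that maps $Q$ into a tiny interval around $a$, with $u_0\mapsto a$. Choose $\alpha\in G$ with $v_0\mapsto x^i$ and $v_1\mapsto y^i$ that maps $Q$ above $\alpha_0Q$. Let $h(u,v)$ be the value of $\mathsf s_k$ with $\alpha v$ at position $i$ and $\alpha_{x^l}u$ at each position $l\ne i$. On $Q^2$ the leader is $\alpha_0u$, so $h(u,v)$ determines $u$. Also $h(u_0,v_0)\ne h(u_0,v_1)$.

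Start with $f(u,v)=u$ and repeatedly replace $f$ by $h(f(u,v),v)$ for a suitable $h$, moving the values back into $X$. This refines the kernel until $f$ is injective on any given finite set. By compactness $\sigma\in L(\sigma^-)$, and the claim follows.

The Boolean functions $\chi$ for which some $g$ satisfies (2) form a clone. It contains the constant $0$, realised by a shift. By the claim, $\mathsf s_k$ has a least value on $[0,\infty)^6$. Moving this value to $0$ yields a non-constant member $\chi_k$ of the clone with $\chi_k(0,\dots,0)=0$. If $\chi_1$ and $\chi_2$ were both projections, they would be equal because the kernels are equal, contradicting (S1). Now apply Theorem 2.4(2), noting that the majority operation and $0$ generate $\wedge$. ∎

## 5 Classification

We now show that $\mathrm{CSP}(\mathfrak C)$ is in P. Sections 5.1 and 5.2 provide tools for combining partial solutions. Section 5.3 extracts information from a failed search, and Section 5.4 shows when an initial block can safely be fixed. Section 5.5 assembles the algorithm.

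### 5.1 Tame Operations

An $m$-ary operation $f\in\mathscr P$ is *tame over $S$* if it is $(G_S^m,G)$-canonical. Canonising with respect to $(G_S^m,G_S)$ gives every operation of $\mathscr P$ a *tame version*.

Let $\bar c$ be a tuple of $\tau$-cells outside $S$. Its *variants* are the members of its $G_S^m$-orbit. We use two notions.

- Argument $i$ is *essential* at $\bar c$ if $f(\bar d)=f(\bar e)$ implies $d^i=e^i$ for all variants $\bar d,\bar e$.
- Argument $i$ *controls* $r\in\tau$ at $\bar c$ if $d^i\lhd_re^i$ implies $f(\bar d)\lhd_rf(\bar e)$ for all variants $\bar d,\bar e$ with the same $b(r)$-faces.

Cells on one $r$-line are *on one $r$-side* of a cell $d$ if all are $\lhd_r$-below $d$, all are $\lhd_r$-above $d$, or none is $r$-comparable with $d$. In particular, they differ from $d$.

**Lemma 5.1.** *Let $f$ be tame over $S$, and let $\bar c$ be as above.*

1. *Every $r\in\tau$ is controlled by some argument, and controlling arguments are essential. A free coordinate is controlled by every essential argument.*
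2. *Variants that have the same proper faces and agree in the essential arguments have the same value.*
3. *If $f$ is binary, $\tau\notin I\cup L(I)$, and all faces of $\bar c$ in $S$ have sorts in $I$, then only one argument is essential.*
4. *Let argument $i$ control $r$, let $\bar e$ be a variant of $\bar c$ with the same $b(r)$-faces, and let $\bar d$ be any tuple of $\tau$-cells. If $c^i,e^i$ are on one $r$-side of $d^i$, then $f(\bar c),f(\bar e)$ are on one $r$-side of $f(\bar d)$.*

*Proof.* Glue $m$ copies of $\mathfrak S$ along $S$, and order the copies by their index within each gap of $S$. By tameness we may take the $i$-th argument from the $i$-th copy. All variants then have one joint type over $S$. By Lemma 3.3(1), argument $i$ is essential exactly if $c^i$ is in the support, and item 2 follows.

Since $f$ preserves $\lhd_r$, some argument is essential. This proves item 1 for free $r$. For non-free $r$, apply Lemma 3.3(2) over $S$ and the $b(r)$-faces. We can move all $\tau$-cells up in $<_r$ while moving the other non-fixed cells and positions in arbitrary directions. So the resulting cell and coordinate are some $c^i$ and $+r$. By item 2, a controlling argument is essential.

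In item 3, each orbit $G_Sc^i$ contains the image of an $I$-fibre under a self-embedding of $\mathfrak S$. Two essential arguments would thus give $\tau\in L(I)$.

For item 4, obtain $\bar a$ from $\bar c$ by replacing $c^i$ with a fresh cell that has the same proper faces and the same type over $S$ and $d^i$. If $r$ is non-free, choose it above both $c^i$ and $e^i$. The values $f(\bar a)$ and $f(\bar c)$ are distinct and have the same type over $f(\bar d)$, so $f(\bar c)\ne f(\bar d)$. In the non-free case $f(\bar e)<_rf(\bar a)$, so $f(\bar c)<_rf(\bar d)$ implies $f(\bar e)<_rf(\bar d)$. Now exchange $\bar c$ and $\bar e$. ∎

By (1), a tame version of $\mathsf m$ over $S$ has the following property.

**(M)** If $r$ is non-free and a cell of $S$ lies strictly between $c^1$ and $c^2$ on an $r$-line, then the smaller argument controls $r$.

### 5.2 Instances

An *instance* $\mathcal I$ consists of a finite complex $V$ of variables and of constraints $(C,R_C)$. The scope $C$ is a subcomplex of $V$, and $R_C$ is a $\mathscr P$-invariant set of face-preserving maps $C\to\mathfrak S$, given as a list of types. Every variable occurs in some scope, and scopes have bounded size. We may add equalities and relations $\lhd_r$ to constraints, and we may *identify* two variables together with their faces.

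A *family* $t$ chooses some $t^C\in R_C$ for every constraint. The cells $t^C(v)$ are the *copies* of $v$. For a subcomplex $W$, the family is a *$W$-solution* if each $v\in W$ has only one copy, which we denote by $t(v)$. Operations in $\mathscr P$ act on families and preserve $W$-solutions. The restrictions of $W$-solutions to $W$ are the solutions of the instance $\mathcal I|_W$ obtained by projecting each constraint to $C\cap W$.

List the sorts compatibly with $\preceq$, and let $I\subseteq M$ be initial segments. Write $V_I$ for the set of variables with sorts in $I$. An *$(I,M)$-instance* has all of its sorts in $M$ and comes with an assignment $\iota$ on $V_I$. It contains as constraints all equalities and relations $\lhd_r$ that hold under $\iota$. An identification that contradicts $\iota$ simply makes the instance unsolvable.

We always move $V_I$-solutions by $G^+$ so that they extend $\iota$, and we put $S_I=\iota(V_I)$. Free orders can be adjusted at will.

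A $W$-solution is *separated* if it is injective on the variables of $W$ with sorts in $L(I)$. A solution is *generic* if it gives two such variables the same value only when every solution does. The problems $\mathrm{Sep}(I,M)$ and $\mathrm{Gen}(I,M)$ ask for a separated or a generic solution, respectively, or for the report that none exists.

**Lemma 5.2.** *There is a binary $\ell\in\mathscr P$ that is tame over $S_I$, fixes $S_I$, and has the following properties on every $I$-fibre whose prescribed faces lie in $S_I$. The first argument controls all coordinates. The second argument is essential exactly if the sort is in $L(I)$.*

*Proof.* For each of the finitely many such fibres with sort in $L(I)$, choose an operation that is injective on its square. Compose it with an element of $G^+$ so that it fixes $S_I$, and take a tame version.

On a given fibre, both arguments of $f\star g$ are essential if this holds for $f$ or for $g$. So one operation $f$ works for all of these fibres; if there are none, take a projection. Put $\ell=f\star f$. If argument $k$ of $f$ controls $r$, then the $k$-th inner term of $\ell(x,y)$ has $x$ as its $k$-th argument. Hence $x$ controls $r$. The rest is Lemma 5.1(3). ∎

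In particular, $\ell(s,t)$ is separated if $s$ or $t$ is, and every solvable instance has a generic solution.

Let $v\notin W$ have sort $\tau$ and all of its proper faces in $W$. A $W$-solution $t$ is *$r$-settled at $v$* if, for every $u\in W$ of sort $\tau$, the copies of $v$ are on one $r$-side of $t(u)$. If this holds for all $r\in\tau$, the copies have the same $G^+$-type over $t(W)$. We can then *merge* them by moving each $t^C$ over $t(W)$. The result is a $(W\cup\{v\})$-solution in which $v$ has a new value.

**Lemma 5.3.** *Let $v$ and $W\supseteq V_I$ be as above. Let $t$ be a $W$-solution and $s$ a $(W\cup\{v\})$-solution, with $s(v)\notin s(W)$ if $\tau\in L(I)$. Apply to them a binary operation that is tame over $S$. Assume that*

- *the copies of $v$ in $t$ have one type over $S$;*
- *all faces of $s(v)$ and of these copies that lie in $S$ have sorts in $I$;*
- *the argument receiving $s$ controls all coordinates at $v$.*

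*Then the copies of $v$ in the result are equal or can be merged.*

*Proof.* Use Lemma 5.1(2,3) if $\tau\notin L(I)$, and Lemma 5.1(4) otherwise. ∎

### 5.3 Obstructions

Let $\tau\notin I$ be the last sort of $M$. Put $M^-=M\setminus\{\tau\}$ and $V^-=V_{M^-}$. The next definition lets us draw conclusions about assignments that do not solve the instance at hand.

**Definition 5.4.** Let $V^-\subseteq W\subseteq V$, and let $v\in W$ have sort $\tau$. An assignment $s$ on $W$ *acts at $v$* if there is a finite subcomplex $S\supseteq S_I\cup s(V_I)$ with sorts in $I$ such that the following holds. For each coordinate $q$ of a sort $\rho\in{\downarrow}\tau\setminus I$ there is a binary $f_q\in\mathscr P$, tame over $S$, such that for every $V_I$-solution $t$ of $\mathcal I|_W$,

- $f_q(s,t)$ is a family for $\mathcal I|_W$, and
- the first argument controls $q$ at $v_\rho$.

**Lemma 5.5.** *Suppose that $\mathrm{Gen}(I,M^-)$ and $\mathrm{Sep}(I,M)$ are solvable in polynomial time. Given an $(I,M)$-instance with a $V^-$-solution, one can find in polynomial time either a generic solution or an* obstruction. *This is a set $W\supseteq V^-$ with variables $u,v\in W$ of sort $\tau$ such that*

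1. *there are a $(W\setminus\{u\})$-solution and a $(W\setminus\{v\})$-solution;*
2. *if $\tau\notin L(I)$, then $u=v$ and no assignment on $W$ acts at $v$;*
3. *if $\tau\in L(I)$, then $u\ne v$, and every assignment $s$ on $W$ that acts at $u$ or at $v$ satisfies $s(u)=s(v)$.*

*Proof.* Compute a generic solution of $\mathcal I|_{V^-}$, and identify the variables of sorts in $L(I)$ that have the same value in it. This does not change the $W$-solutions for any $W\supseteq V^-$. From now on, separation refers to the identified variables.

A separated solution is generic for the original instance. If there is none, delete variables of sort $\tau$ to find a minimal $W\supsetneq V^-$ without a separated $W$-solution. We work in $\mathcal I|_W$ and fix $v\in W\setminus V^-$. Item 1 follows from minimality.

If $s$ acts at $v$, define
$$\phi_q(t)=\ell(f_q(s,t),t).$$
This map preserves separated $W'$-solutions for all $V^-\subseteq W'\subseteq W$. If $\tau\notin L(I)$ and $q\in\tau$, then both second arguments are inessential at $v$. So $\phi_q$ turns a separated $(W\setminus\{v\})$-solution into a separated $W$-solution, which is impossible. This proves item 2.

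Now let $\tau\in L(I)$ and $r\in\tau$. A variable $u\in W\setminus\{v\}$ of sort $\tau$ is an *$r$-partner* if $u_\rho=v_\rho$ for all $\rho\in b(r)\cap L(I)$. The *$r$-position* of two distinct $\tau$-cells consists of the $G^+$-type of their $b(r)$-faces and of their $\lhd_r$-relation. An $r$-partner $u$ is *resolved* if there are

- a separated $(W\setminus\{u\})$-solution $t_1$, and
- a separated $(W\setminus\{v\})$-solution $t_2$,

such that all pairs $(t_1^C(u),t_1(v))$ and $(t_2(u),t_2^C(v))$ consist of distinct cells and have the same $r$-position.

This can be tested with $\mathrm{Sep}(I,M)$. There are boundedly many positions, and each is a conjunction of equalities and relations $\lhd_j$. To look for $t_1$, add $v$ to every scope containing $u$, impose the position, and project $u$ away. The search for $t_2$ is symmetric. We output any unresolved partner $u$, for any $r$. The following two claims finish the proof.

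**Claim 1.** *Some $r\in\tau$ has an unresolved partner.*

Suppose not. We first find, for each $r\in\tau$, a $(W\setminus\{v\})$-solution that is $r$-settled at $v$. If there is no $r$-partner, any separated one will do. Otherwise let $u,t_1,t_2$ be as above. We choose a tame $f$ such that in $f(t_1,t_2)$ the second argument controls all coordinates at $u$ and the first controls $r$ at $v$.

If $r$ is free, take $f=\ell$. Otherwise move $t_2$ so that it agrees with $t_1$ on $V_I$, on the proper faces of $u$, and on the $b(r)$-faces of $v$. This is possible because the positions coincide. Add a fresh $\tau$-cell $o_u$ with the proper faces of $u$, and a fresh $\tau$-cell $o_v$ with the $b(r)$-faces of $v$.

In every order of $\tau$ other than $r$, put the cells of $t_2$ below these two markers and those of $t_1$ above them. In $<_r$, arrange that for all $C$,
$$t_2(u)<_ro_u<_rt_1^C(u)\qquad\text{and}\qquad t_1(v)<_ro_v<_rt_2^C(v).$$
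If $u$ and $v$ lie on different lines, these requirements are independent. If $v$ precedes $u$, put all cells of $t_2$ on that line between $o_v$ and $o_u$. If $u$ precedes $v$, put all cells of $t_1$ on that line between $o_u$ and $o_v$. In each case, the copies of a variable have one type over the common cells and the markers. By (M), a tame version of $\mathsf m$ over these cells is as required.

Apply Lemma 5.1(4) to $f(t_1,t_2)$. In every order, the copies of $u$ are on one side of each copy of every other variable of sort $\tau$. So they can be merged without moving those cells. In $<_r$, the same holds for the copies of $v$. We obtain a $(W\setminus\{v\})$-solution that is $r$-settled at $v$.

Next let $z$ be settled at $v$ in a set $Q$ of coordinates, and let $z'$ be settled in some $r\notin Q$. Make them agree on the proper faces of $v$, and add a marker with these faces. In the orders from $Q$, put $z$ below the marker and $z'$ above it. Do the reverse in the other orders. By (M) and Lemma 5.1(4), a tame version of $\mathsf m$ yields a family that is settled in $Q\cup\{r\}$.

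By induction and merging, there is a $W$-solution $z$ in which no other variable has the value $z(v)$. Apply Lemma 5.3 to $\ell(z,t)$, where $t$ is a separated $(W\setminus\{v\})$-solution. We get a separated $W$-solution, a contradiction. ⋄

**Claim 2.** *If $u$ is an $r$-partner, $s$ acts at $u$ or at $v$, and $s(u)\ne s(v)$, then $u$ is resolved.*

By symmetry, assume that $s$ acts at $v$. Start with a separated $(W\setminus\{u\})$-solution $t_1$ and a separated $(W\setminus\{v\})$-solution $t_2$. We go through the sorts $\rho\in b(r)$ in increasing order and make the type of $(u_\rho,v_\rho)$ the same in both. For $\rho\in I\cup L(I)$ there is nothing to do.

For any other $\rho$, apply $\phi_q$ to both families, for some $q\in\rho$. The second arguments of $f_q$ and $\ell$ are inessential at $v_\rho$. To compute the results, we may therefore replace $t_i(v_\rho)$ by any cell with the same proper faces. The lower sorts already agree, so we can do this in such a way that the two pairs have the same type. By tameness, the results then have the same type, and the sorts treated earlier continue to agree.

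Finally apply $\phi_r$. The first argument of $f_r$ controls $r$ at $v$, and $s(u)\neq s(v)$. By tameness and Lemma 5.1(4), all copies of the pair $(u,v)$ in $f_r(s,t_1)$ and $f_r(s,t_2)$ consist of distinct cells and have one $r$-position. A second application of Lemma 5.1(4) gives the same after applying $\ell$. Thus $u$ is resolved. ⋄ ∎

**Corollary 5.6.** *If $\mathrm{Gen}(I,M^-)$ and $\mathrm{Sep}(I,M)$ are solvable in polynomial time, then so is $\mathrm{Gen}(I,M)$.*

*Proof.* Reject if there is no $V^-$-solution, and otherwise apply Lemma 5.5. Every solution acts at every variable of sort $\tau$, using the first projection. So if an obstruction has $u=v$, we reject. If it has $u\ne v$, we identify these variables and repeat. ∎

### 5.4 Initial Blocks

Let $\sigma$ be the first sort outside $I$, let $J=I\cup\{\sigma\}$, and let $p\in\sigma$ be non-free. The assignment $\iota$ divides the variables of sort $\sigma$ into $p$-lines. We fix one line and a partition of it into a set $U^-$ of variables already placed and a set $U$ of unplaced variables. We assume that the instance contains the constraints $U^-<_pU$.

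Let $\emptyset\ne Y\subseteq U$, with $|Y|=1$ if $\sigma\in L(I)$. A $V_I$-solution *starts with $Y$* if there is a cell $0$ such that all copies of variables in $Y$ equal $0$, those in $U^-$ lie below $0$, and those in $U\setminus Y$ lie above $0$.

A variable is *over $Y$* if it has a face in $Y$. Let $W(Y)$ consist of the variables that are over $Y$ or have no face of sort $\sigma$.

Add some $w\in Y$ to every scope, impose within each scope the comparisons with $w$ just described, and project to $W(Y)$. This gives a $(J,M)$-instance $\mathcal I[Y]$. Its solutions correspond to the $W(Y)$-solutions of $\mathcal I$ that start with $Y$.

The next lemma plays the role of the pp-operation in [10].

**Lemma 5.7.** *There is a set $K\ni p$ of coordinates with sorts $\succeq\sigma$, depending only on $I$ and $p$, with the following property. Let $t$ start with $Y$. Let $s$ be a $V_I$-solution in which all copies of $U^-$ lie below all copies of $U$, and which is a $V_J$-solution if $\sigma\in L(I)$. After moving $s$ and $t$ over $S_I$, there is a binary $h\in\mathscr P$ such that*

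1. *$h$ is tame over $S_I\cup\{o\}$ for a fresh $\sigma$-cell $o$;*
2. *in each of $s$ and $t$, the position of a $\sigma$-cell relative to $o$ depends only on its proper faces and on whether its variable is in $U^-$, in $Y$, or in $U\setminus Y$;*
3. *in $h(t,s)$, the first argument controls $r$ at $v$ if $r\in K$ and $v$ is over $Y$, and the second argument controls $r$ at $v$ otherwise;*
4. *$h(t,s)$ and $\ell(t,s)$ start with $Y$.*

*Proof.* In $<_p$, put $o$ directly above $0$ for $t$, and between $U^-$ and $U$ for $s$. In the other orders put $o$ below both families.

Glue two copies of $\mathfrak S$ along $S_I$ as in Lemma 5.1, and apply $\mathsf m$ to one argument from each copy. Let $F_1$ be the resulting operation if the first copy precedes the second on all $p$-lines, and let $F_2$ be the operation for the reverse arrangement. Define $P$ like $F_2$, except that the line of $o$ is arranged in four blocks:
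$$(\text{second copy},\le o)<(\text{first copy},\le o)<(\text{second copy},>o)<(\text{first copy},>o).$$
We compose these operations with automorphisms so that they fix $S_I$.

Since $\mathsf m$ is canonical, every coordinate $r$ outside $I$ is controlled in $F_i$ by an argument $k_i(r)$ that does not depend on the fibre. We choose $k_1(r)=k_2(r)$ unless the sort of $r$ is $\succeq\sigma$. In $P(t,s)$, argument $k_1(r)$ controls $r$ at the variables over $Y$, and argument $k_2(r)$ controls it at all others. Put
$$K=\{r:k_1(r)=1,\ k_2(r)=2\},\qquad h(x,y)=F_1\bigl(F_2(y,P(x,y)),\,y\bigr).$$
By (1), $p\in K$. Following the controlling arguments through the term gives item 3.

The strict inequalities required in item 4 follow from (1) for $h$. For $\ell$, consider pairs $(c,d)$ and $(c',d')$ with $c<_pc'$. Choose $c'',d''$ in the fibre of $c$ with $c<_pc''<_pc'$ and $d''<_pd'$. Then $\ell(c,d)<_p\ell(c'',d'')<_p\ell(c',d')$.

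The equalities on $Y$ are trivial if $\sigma\in L(I)$. Otherwise they follow from Lemma 5.1(2,3). ∎

We call $Y$ *safe* if some $W$-solution starts with $Y$, where $W\supseteq V_I$ contains all variables over $Y$ whose sort meets $K$.

**Corollary 5.8.** *If $Y$ is safe and the instance has a separated solution, then it has a separated solution that starts with $Y$.*

*Proof.* Let $s$ be a separated solution, and let $t$ witness safety. At every variable outside $W$, the second argument of $h(t,s)$ controls all coordinates. By Lemma 5.3, we can add the missing variables to $W$ one at a time, faces first. Merging fixes the value of $Y$, so the family continues to start with $Y$. Finally apply $\ell(\,\cdot\,,s)$. ∎

### 5.5 Polynomial-time Algorithms

If $\sigma\notin L(I)$, we also consider the *anchored* version of $\mathrm{Sep}(I,M)$. It receives $U$ and $w\in U$ as additional input, and asks for a separated solution in which $w$ is minimal in $U$.

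**Lemma 5.9.** *Suppose that $\mathrm{Gen}$, $\mathrm{Sep}$, and anchored $\mathrm{Sep}$ are solvable in polynomial time for all pairs $(I',M')$ with $|M'\setminus I'|<|M\setminus I|$. Given an $(I,M)$-instance and $w\in U$, one can in polynomial time either find a safe set containing $w$ or establish that no separated solution has $w$ minimal in $U$.*

*Proof.* If $\sigma\in L(I)$, it suffices to solve $\mathcal I[\{w\}]$.

Otherwise take $g$ and $\chi$ from Lemma 4.8 for the fibre of $w$. Suppose that $t_1,\dots,t_m$ start with sets $Y_1,\dots,Y_m$ containing $w$, and move them so that $w\mapsto0$. By (2) and the preservation of $<_p$,
$$g(t_1,\dots,t_m)\text{ starts with }\chi(Y_1,\dots,Y_m).\tag{3}$$

If $M=J$, each constraint imposes a Boolean condition on the intersection of $Y$ with its scope. By (3), applied to a single constraint, this condition is preserved by $\chi$. So Theorem 2.4(3) finds a safe set containing $w$ if there is one.

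Now assume that the last sort $\tau$ of $M$ differs from $\sigma$. Let $\mathcal Y$ consist of the sets containing $w$ with which some separated $V^-$-solution starts. By (3) and an application of $\ell$, the collection $\mathcal Y$ is closed under $\chi$. We run the following procedure.

> **Algorithm 1 (Find-Block).** Repeat these steps.
>
> 1. If $\mathcal Y=\emptyset$, reject. Otherwise choose $Y_0\in\mathcal Y$, largest if $\chi=\vee$, least if $\chi=\wedge$, and arbitrary if $\chi$ is the minority operation.
> 2. If $\tau\cap K=\emptyset$, return $Y_0$.
> 3. Apply Lemma 5.5 to the $(J,M)$-instance $\mathcal I[Y_0]$. If it finds a solution, return $Y_0$. Otherwise let $(W,u,v)$ be the obstruction.
> 4. Identify $u$ and $v$ if all of the following hold: $u\ne v$, the identification merges no two variables of a sort in $L(I)$, and the resulting instance has a separated $V^-$-solution. Otherwise add the constraint $w<_pv_\sigma$.

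Step 1 uses anchored $\mathrm{Sep}(I,M^-)$. The largest or least member of $\mathcal Y$ is found by testing the constraints $y=w$ or $w<_py$, one at a time. Each round removes a variable or permanently excludes one from $Y_0$, so there are linearly many rounds. A returned set is safe, and so is its preimage in the original instance.

It remains to show that rejection is correct. A *witness* is a separated $(V^-\cup W(Y))$-solution $s$ that starts with some $Y\ni w$. Unless $\tau\in L(J)\setminus L(I)$, we require $s$ to be a full solution. We show that step 4 preserves the existence of a witness. This suffices, because a witness has $Y\in\mathcal Y$.

In step 4, $\tau$ meets $K$, so $u$ and $v$ are over $Y_0$. If $\tau\notin L(I)$, then $h$ has only one essential argument at variables of sort $\tau$, and hence $\tau\subseteq K$.

**Claim.** *If $u$ or $v$ is over $Y$, then both are over $Y$, $u\ne v$, and $s(u)=s(v)$.*

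By symmetry, let $v$ be over $Y$. We may assume that $s$ is a $W$-solution. Indeed, otherwise $\tau\notin L(I)$. Take a $(W\setminus\{v\})$-solution $t$ that starts with $Y_0$, and consider $h(s,t)$. At each variable of sort $\tau$ in $W$, the essential argument has a single copy. So $h(s,t)$ is a $W$-solution starting with $Y$. It distinguishes $u$ from $v$ if $u$ is not over $Y$ or if $s(u)\ne s(v)$.

Take a tame version of $g$ over the cells of $s(W)$ with sorts in $J$. It still satisfies (2). Every $V_J$-solution $t$ of $\mathcal I[Y_0]|_W$ extends to a family for $\mathcal I$ that starts with $Y_0$. Substitute $t$ at one position of $g$ and $s$ at the others. By (3) and the choice of $Y_0$, the result starts with $Y_0$, wherever $t$ is placed.

Since $v$ is over both $Y$ and $Y_0$, the cells $s(v)$ and $t^C(v)$ have the same faces in $J$. So the position of $g$ that controls a given coordinate at a face of $v$ does not depend on the placement, and we may put $s$ there. Hence $s$ acts at $v$ in $\mathcal I[Y_0]$. The claim follows from Lemma 5.5. ⋄

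If $u$ or $v$ is over $Y$, then $s$ shows that all conditions in step 4 hold, and it remains a witness after the identification. If neither is over $Y$ and a constraint is added, then $s$ satisfies that constraint.

The remaining case is that neither variable is over $Y$ and they are identified. Then $\tau\in L(J)\setminus L(I)$. Let $t$ be the separated $V^-$-solution found in step 4, viewed as a family for the instance before the identification. Define
$$z_0=s,\qquad z_{k+1}=h(z_k,t).$$
Each $z_k$ starts with $Y$. It is a $(V^-\cup W(Y))$-solution, because only the first argument is essential at the variables of sort $\tau$ over $Y$.

Consider distinct variables $u_\rho,v_\rho$ with $\rho\notin I$. Then $\rho\notin L(I)$, and only the second argument of $h$ is essential at these variables. The family $t$ respects their identification. By Lemmas 5.1(2) and 5.7(2), so does $z_{k+1}$ as soon as $z_k$ respects the identification of their proper faces. Thus $z_{|M|}$ respects all identifications, and $\ell(z_{|M|},t)$ is a witness for the new instance. ∎

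**Proposition 5.10.** *For all initial segments $I\subseteq M$ and every bound on the scope size, $\mathrm{Gen}(I,M)$, $\mathrm{Sep}(I,M)$, and anchored $\mathrm{Sep}(I,M)$ are solvable in polynomial time.*

*Proof.* We use induction on $|M\setminus I|$. If $M=I$, we check $\iota$ against the constraints. Otherwise, by Corollary 5.6, it suffices to treat $\mathrm{Sep}$ and its anchored version.

If the coordinate of $\sigma$ is free, then $\sigma\in L(I)$ by Lemma 4.8, and we require the variables on each line to be distinct. Otherwise we process the coordinates $p\in\sigma$ and their lines one at a time.

On each line, apply Lemma 5.9 to all unplaced variables $w$, and reject if it finds no safe set. In the anchored version, begin with the given $U$ and $w$. When a safe set $Y$ is found, require its variables to be equal and to lie below $U\setminus Y$, and move them to $U^-$. If the anchored input has a nonempty $U^-$, order these variables afterwards by processing the line again from its beginning. By Corollary 5.8, every step preserves the existence of a separated solution.

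In the end we have a $(J,M)$-instance, which we pass to $\mathrm{Gen}(J,M)$. Since $L(I)\setminus J\subseteq L(J)$, its generic solution is separated in the sense of $I$ if any of its solutions is.

Each procedure makes polynomially many calls, on instances of polynomial size whose scopes have grown by a bounded amount. The recursion depth depends only on the frame. ∎

### 5.6 Classification Result

**Theorem 5.11.** *Let $\mathfrak B$ be a first-order reduct of $(\mathbb Q;<)^{(n)}$ or, more generally, of a frame structure. Then precisely one of the following holds.*

- *The model-complete core of $\mathfrak B$ has a pseudo-Siggers polymorphism, and every finite-signature reduct of $\mathfrak B$ has a CSP in P.*
- *There is a uniformly continuous minor-preserving map from $\mathrm{Pol}(\mathfrak B)$ to $\mathrm{Pol}(K_3)$, and some finite-signature reduct of $\mathfrak B$ has an NP-complete CSP.*

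*Proof.* Theorem 2.1 gives the algebraic alternative and the hardness. Membership in NP follows by guessing the type of a solution.

By Proposition 3.5 and Lemma 3.6, the model-complete core of $\mathfrak B$ is a minimal reduct $\mathfrak C$ of a frame structure. Suppose that it has a pseudo-Siggers polymorphism. Replace each variable of a CSP instance by one variable of each sort, with the evident faces. The relations of $\mathfrak C$ become $\mathscr P$-invariant constraints with bounded scopes. Now apply Proposition 5.10 with $I=\emptyset$ and $M$ the set of all sorts. ∎

## 6 Applications

We record three consequences. In each of them, "satisfies the dichotomy" refers to the alternative in Theorem 5.11.

### 6.1 Generic Combinations and Permutation Structures

By Example 3.2, the following answers the second question from [8].

**Corollary 6.1.** *For every $n$, all first-order reducts of the generic combination of $n$ copies of $(\mathbb Q;<)$ satisfy the dichotomy.*

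The orders need not be independent. Braunfeld and Simon [16] proved that every countable homogeneous structure consisting of finitely many linear orders is interdefinable with a Fraïssé limit of the following kind. One takes the generic system of equivalence relations indexed by a finite distributive lattice and adds generic *subquotient orders*. Each of these linearly orders the $E$-classes inside every $E'$-class, for some $E<E'$ with $E$ meet-irreducible. Every meet-irreducible occurs as such an $E$.

**Corollary 6.2.** *All first-order reducts of a countable homogeneous structure consisting of finitely many linear orders satisfy the dichotomy.*

*Proof.* Take the meet-irreducibles, in reverse order, as sorts. A subquotient order from $E$ to $E'$ is a coordinate of sort $E$ whose base consists of the meet-irreducibles $\ge E'$. The limit is then a frame structure. ∎

### 6.2 Cardinal Directions, Intervals, and Blocks

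The relations of the $n$-dimensional Cardinal Direction Calculus are definable in $(\mathbb Q;<)^{(n)}$. Theorem 5.11 therefore classifies every language of such relations, of any arity. In contrast to [8], the basic relations need not be included. The same is true for a natural part of Allen's Interval Algebra and of the Block Algebra.

**Corollary 6.3.** *Let $\mathfrak B$ be a structure whose elements are the $d$-tuples of rational intervals. Suppose that its relations have quantifier-free definitions that compare, within each dimension, only left endpoints with left endpoints and right endpoints with right endpoints. Then $\mathfrak B$ satisfies the dichotomy.*

*Proof.* The same formulas define a reduct of $(\mathbb Q;<)^{(2d)}$ that contains $\mathfrak B$. This reduct embeds into $\mathfrak B$ by making all left endpoints negative and all right endpoints positive. ∎

## 7 Conclusions and Open Problems

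We have proved the tractability conjecture for all first-order reducts of algebraic powers of $(\mathbb Q;<)$. Three questions remain.

First, in a frame a cell has at most one face of each sort. This excludes relations that compare the left endpoint of one interval with the right endpoint of another. Removing this restriction would cover all first-order reducts of Allen's Interval Algebra. Allowing several orbits of points as well would lead towards all structures interpretable in $(\mathbb Q;<)$, where the finite-domain dichotomy must enter.

Second, the tractable expansions in [8] have pseudo weak near-unanimity polymorphisms and syntactic normal forms. We have not established either for all tractable reducts.

Third, the exponent of our algorithm grows with the number of sorts. We do not know whether this is necessary, or whether the sampling algorithms of [7, 21] solve all of the tractable cases.

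## References

1. L. Barto, M. Kompatscher, M. Olšák, T. Van Pham, and M. Pinsker, *Equations in oligomorphic clones and the constraint satisfaction problem for ω-categorical structures*, J. Math. Log. 19 (2019).
2. L. Barto, J. Opršal, and M. Pinsker, *The wonderland of reflections*, Israel J. Math. 223 (2018).
3. L. Barto and M. Pinsker, *Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems)*, SIAM J. Comput. 49 (2020).
4. M. Bodirsky, *Complexity of Infinite-Domain Constraint Satisfaction*, Cambridge University Press, 2021.
5. M. Bodirsky and B. Bodor, *Structures preserved by primitive actions of $S_\omega$*, arXiv:2501.03789.
6. M. Bodirsky, J. Greiner, and J. Rydval, *Tractable combinations of temporal CSPs*, arXiv:2012.05682.
7. M. Bodirsky and P. A. Grzywaczyk, *Finite-on-top-of-temporal CSPs in fixed-point logic*, arXiv:2610.18287.
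8. M. Bodirsky, P. Jonsson, B. Martin, A. Mottet, and Ž. Semanišinová, *Complexity classification transfer for CSPs via algebraic products*, arXiv:2211.03340.
9. M. Bodirsky and J. Kára, *The complexity of equality constraint languages*, Theory Comput. Syst. 43 (2008).
10. M. Bodirsky and J. Kára, *The complexity of temporal constraint satisfaction problems*, J. ACM 57 (2010).
11. M. Bodirsky and J. Kára, *A fast algorithm and Datalog inexpressibility for temporal reasoning*, ACM Trans. Comput. Log. 11 (2010).
12. M. Bodirsky and M. Pinsker, *Canonical functions: a proof via topological dynamics*, Contrib. Discrete Math. 16 (2021).
13. M. Bodirsky, M. Pinsker, and A. Pongrácz, *Projective clone homomorphisms*, J. Symb. Log. 86 (2021).
14. M. Bojańczyk, S. Kiefer, and N. Lhote, *String-to-string interpretations with polynomial-size output*, ICALP 2019.
15. S. Braunfeld, *Homogeneous 3-dimensional permutation structures*, Electron. J. Combin. 25 (2018).
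16. S. Braunfeld and P. Simon, *The classification of homogeneous finite-dimensional permutation structures*, Electron. J. Combin. 27 (2020).
17. A. A. Bulatov, *A dichotomy theorem for nonuniform CSPs*, FOCS 2017.
18. P. C. Fishburn and R. L. Graham, *Lexicographic Ramsey numbers*, J. Combin. Theory Ser. A 62 (1993).
19. A. S. Kechris, V. G. Pestov, and S. Todorcevic, *Fraïssé limits, Ramsey theory, and topological dynamics of automorphism groups*, Geom. Funct. Anal. 15 (2005).
20. J. Linman and M. Pinsker, *Permutations on the random permutation*, arXiv:1405.4297.
21. A. Mottet, *Algebraic and algorithmic synergies between promise and infinite-domain CSPs*, arXiv:2501.13740.
22. A. Mottet and M. Pinsker, *Cores over Ramsey structures*, J. Symb. Log. 86 (2021).
23. E. L. Post, *The Two-Valued Iterative Systems of Mathematical Logic*, Princeton University Press, 1941.
24. T. J. Schaefer, *The complexity of satisfiability problems*, STOC 1978.
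25. D. Zhuk, *A proof of the CSP dichotomy conjecture*, J. ACM 67 (2020).
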